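\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\quad}
\title{Global regularity and implosion for 3D spherically symmetric compressible Navier--Stokes equations with superlinear BD viscosity and far-field vacuum}
\author{Claude}
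\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider large radial solutions of the isentropic compressible Navier--Stokes equations in $\R^3$ with pressure $\rho^\gamma$, Bresch--Desjardins viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$, finite mass, and vacuum at infinity. Global regularity was proved by Huang and Li for $1<\alpha<11.7$, $2\alpha-1\le\gamma<3\alpha-1$, and by Fan, Huang and Lei for $\alpha>2$, $2\alpha-1\le\gamma\le6\alpha-3$. We prove it for every $\alpha>1$ and $\alpha\le\gamma\le6\alpha-3$, with no assumption on the logarithmic derivatives of the initial density. We also show that an upper bound on $\gamma$ is necessary. For every $\alpha>1$ and $\gamma\ge C_*\alpha^5$, where $C_*$ is an absolute constant, there are smooth positive data of finite mass whose density becomes infinite at the origin in finite time. The singularity is described by a smooth, exactly self-similar solution of the viscous equations.
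\end{abstract}

\tableofcontents

\section{Introduction and main theorems}

This paper asks for which pressure laws a superlinear viscosity keeps every smooth spherically symmetric flow smooth. The density $\rho$ and the velocity $\bu$ satisfy, for $x\in\R^3$,
\begin{equation}\label{eq:system}
\begin{cases}
\rho_t+\divg(\rho\bu)=0,\\[1mm]
(\rho\bu)_t+\divg(\rho\bu\otimes\bu)+\nabla\rho^\gamma
=\divg\Bigl[\dfrac{\rho^\alpha}{2}\bigl(\nabla\bu+(\nabla\bu)^{\mathsf T}\bigr)+(\alpha-1)\rho^\alpha(\divg\bu)I\Bigr],
\end{cases}
\end{equation}
with $\alpha>1$, initial values $(\rho_0,\bu_0)$, and $(\rho,\bu)\to(0,0)$ as $|x|\to\infty$. All flows are radial: $\rho=\rho(t,r)$ and $\bu=u(t,r)x/r$, where $r=|x|$. Smoothness refers to the Cartesian fields.

The viscosities in \eqref{eq:system} obey the relation of Bresch and Desjardins \cite{BD}. It provides a second energy, carried by the effective velocity
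\[
\bv=\bu+\frac{\alpha}{\alpha-1}\nabla\rho^{\alpha-1}=v(t,r)\frac xr .
\]
In one dimension, Burtea--Haspot \cite{BH} combined this structure with an effective pressure to obtain large global strong solutions for $\gamma\ge\alpha>1$.

For radial flows with $\alpha\le1$ we refer to Lei \cite{Lei}, Chen--Zhang--Zhu \cite{CZZ}, Huang--Meng \cite{HM}, Li--Wu \cite{LW}, and the earlier work cited there. In three dimensions these results require $\gamma\le6\alpha-3$, and at $\gamma=6\alpha-3$ the energy is invariant under the scaling of the equations. Lei--Liang \cite{LL} exceed this value by an amount that depends on the data.

The superlinear case was treated by Huang--Li, first in a ball \cite{HLball} and then in $\R^3$ with vacuum at infinity \cite{HL}. Fan--Huang--Lei \cite{FHL} removed the upper bound on $\alpha$. The known ranges for the Cauchy problem are
\[
\begin{array}{lll}
1<\alpha<11.7,&2\alpha-1\le\gamma<3\alpha-1&\text{in \cite{HL}},\\
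\alpha>2,&2\alpha-1\le\gamma\le6\alpha-3&\text{in \cite{FHL}},
\end{array}
\]
and both papers assume
\begin{equation}\label{eq:log}
\nabla\log\rho_0\in L^\infty,\qquad \nabla^2\log\rho_0\in H^1 .
\end{equation}

In the opposite direction, implosion was constructed for constant viscosities by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} and Buckmaster--Cao-Labora--G\'omez-Serrano \cite{BCG}, and for certain viscosity exponents below $\frac12$ by Chen--Liu--Zhu \cite{CLZ}. There the profile solves the Euler equations and viscosity is a perturbation. For the heat-conducting system, Germain--Iwabuchi--L\'eger \cite{GIL} excluded backward self-similar solutions that are small or have finite energy. To our knowledge, no implosion from smooth positive data of finite energy was known for \eqref{eq:system} with $\alpha>1$.

We work in the homogeneous class of \cite{HL}. Put
\[
\phi=\rho^{\frac{\alpha-1}2},\qquad
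\psi=\frac{2\sqrt\gamma}{\gamma-1}\rho^{\frac{\gamma-1}2},\qquad
\mathcal E=\|\bu\|_{H^3}^2+\|\nabla^2(\phi,\psi)\|_{H^1}^2+\|\nabla(\psi^2)\|_2^2 .
\]

\begin{definition}[Data and solutions]
Smooth radial data are \emph{admissible} if $0<\rho_0\in L^1$, $\rho_0\to0$ at infinity, and $\mathcal E(0)<\infty$. The class $\mathcal X_T$ consists of the smooth radial solutions on $[0,T]\times\R^3$ with bounded positive density such that
\begin{gather*}
\sup_{[0,T]}\mathcal E<\infty,\qquad \phi\nabla^4\bu\in L^2((0,T)\times\R^3),\\
(\phi-\phi_0,\psi-\psi_0,\bu)\in C([0,T];H^s)\quad(s<3).
\end{gather*}
\end{definition}

The other properties listed in \cite[Definition 1.1]{HL} follow from these and the equations.

\begin{theorem}[Global regularity]\label{thm:global}
Let $\gamma\ge\alpha>1$. Admissible data generate a unique maximal solution on an interval $[0,T)$, belonging to $\mathcal X_\tau$ for all $\tau<T$. It conserves mass, and $\rho,\bu,\bv\to0$ at infinity uniformly on each $[0,\tau]$. If $T<\infty$, then $\sup_{t<T}\|\rho(t)\|_\infty=\infty$. If
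\begin{equation}\label{eq:range}
\alpha>1,\qquad \alpha\le\gamma\le6\alpha-3,
\end{equation}
then $T=\infty$.
\end{theorem}

One would like to delete the upper bound in \eqref{eq:range}. The second theorem shows that this is impossible for every $\alpha>1$. Set
\begin{equation}\label{eq:ab}
a=\frac1{\gamma-\alpha},\qquad b=\frac{\gamma+1-2\alpha}{2(\gamma-\alpha)} .
\end{equation}

\begin{theorem}[Implosion]\label{thm:implosion}
There is an absolute constant $C_*$ such that the following holds whenever $\alpha>1$ and $\gamma\ge C_*\alpha^5$.
\begin{enumerate}
\item[(i)] There are smooth radial fields $\bar\rho>0$ and $\bar\bu$, vanishing at infinity, such that
\[
(1-t)^{-a}\bar\rho\Bigl(\frac{x}{(1-t)^b}\Bigr),\qquad
(1-t)^{b-1}\bar\bu\Bigl(\frac{x}{(1-t)^b}\Bigr)
\]
solve \eqref{eq:system} for $t<1$.
\item[(ii)] There are admissible data, with $\bu_0=0$ and $\rho_0=c|x|^{-4\alpha/(\alpha-1)}$ for large $|x|$, whose solution has lifespan $T=1$ and satisfies
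\[
\bigl((1-t)^a\rho,\ (1-t)^{1-b}\bu\bigr)\bigl(t,(1-t)^b\,\cdot\,\bigr)\longrightarrow(\bar\rho,\bar\bu)
\quad\text{uniformly as }t\uparrow1 .
\]
In particular, $\rho(t,0)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range \eqref{eq:range} contains both earlier ranges. It adds $\alpha\le\gamma<2\alpha-1$ for every $\alpha>1$, and $3\alpha-1\le\gamma\le6\alpha-3$ for $1<\alpha\le2$.

Smooth data satisfying the hypotheses of \cite{HL} are admissible. Indeed, for $\sigma>0$, integration by parts with a cutoff gives $\int\rho_0^{2\sigma}|\nabla\log\rho_0|^4\le C\|\nabla^2\log\rho_0\|_2^2$, so \eqref{eq:log} implies $\nabla^2\rho_0^\sigma\in H^1$. The converse fails, for instance for a Gaussian density. The data in Theorem~\ref{thm:implosion}(ii) satisfy all the hypotheses that \cite{HL,FHL} place on the data.

We do not decide the cases $1<\gamma<\alpha$ and $6\alpha-3<\gamma<C_*\alpha^5$, and we do not claim that the power $\alpha^5$ is optimal.
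\end{remark}

We outline the proofs. The density upper bound uses no velocity moments beyond the two energies. It rests on the following observation: where $u$ lies below the minimum of $v$, the density increases outward. The energy dissipation then controls that minimum pointwise (Lemma~\ref{lem:vminus}). The endpoint $\gamma=6\alpha-3$ is reached through the internal energy, as in \cite{FHL}.

Several ingredients come from earlier work. The weights $r^{-k}$ and $m^{1/3}$ in our barriers and the exterior length scale $\rho_0^{(\alpha-1)/2}$ are taken from \cite{HL}. The effective pressure is that of \cite{BH,HL}, and moving exterior cylinders appear in \cite{FHL}. The new exterior tool is a barrier that compares both velocities with the initial velocity of one distant particle (Lemma~\ref{lem:exterior}). It replaces the variation and Jacobian estimates of \cite{HL}, and needs neither $\gamma\ge2\alpha-1$ nor \eqref{eq:log}.

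The imploding profile consists of a converging viscous front followed by a nearly incompressible inflow. Its physical model is Rayleigh's collapsing cavity, which viscosity need not stop, as Zababakhin observed \cite{Z}. We find the profile by shooting in its central density. We then cut off its tail and correct finitely many unstable modes by Brouwer's theorem, following the general scheme of \cite{MRRS,BCG}. The variables $(u,v)$ allow this to be done in a weighted supremum norm.

Section~\ref{sec:prelim} contains the radial equations and the local theory. Section~\ref{sec:upper} bounds the density, and Section~\ref{sec:reg} deduces regularity from such a bound. Section~\ref{sec:profile} constructs the profile, and Section~\ref{sec:pert} studies its perturbations. The theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We fix the notation and record the local theory and the parabolic estimates. Throughout, $\gamma\ge\alpha>1$ and $g_\pm=\max\{\pm g,0\}$. The function $\chi_R(r)=\chi(r/R)$ is a smooth cutoff, equal to one on $[0,R]$ and to zero on $[2R,\infty)$. Write
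\begin{gather*}
D_t=\partial_t+u\partial_r,\qquad U=\frac ur,\qquad V=\frac vr,\qquad
\mathcal L=\partial_r^2+\frac2r\partial_r-\frac2{r^2},\\
h=\frac{\alpha}{\alpha-1}\rho^{\alpha-1},\qquad \nu=(\alpha-1)h,\qquad
w=v-u=h_r,\qquad F=\frac\gamma\alpha\rho^{\gamma-\alpha}.
\end{gather*}
The radial equations are
\begin{gather}
D_t\rho=-\rho(u_r+2U),\qquad D_tv=F(u-v),\label{eq:v}\\
D_tu=\nu\mathcal Lu+w\bigl(\alpha u_r+2(\alpha-1)U-F\bigr).\label{eq:u}
\end{gather}
For smooth radial fields with $\rho>0$, the pair \eqref{eq:v} is already equivalent to \eqref{eq:system}. With $\bw=\bv-\bu$, the Cartesian forms are
\begin{equation}\label{eq:cart}
\begin{gathered}
\rho_t=\divg(\nu\nabla\rho-\rho\bv),\\
\bu_t-\nu\Delta\bu=(\bw-\bu)\cdot\nabla\bu+(\alpha-1)\bw\divg\bu-F\bw .
\end{gathered}
\end{equation}
The mass $m=\int_0^r\rho s^2\dd s$ is constant along particle paths, and $\partial_m\rho^\alpha=w/r^2$.

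The local theory is of the type developed in \cite{XZ}. Its homogeneous version is stated without proof in \cite[Proposition 2.1]{HL}. We give the argument, since we need more exponents.

\begin{proposition}[Local existence and continuation]\label{prop:local}
Let the data be admissible.
\begin{enumerate}
\item[(i)] There is a unique solution in $\mathcal X_\tau$, where $\tau>0$ depends only on the exponents and on bounds for $\|\rho_0\|_\infty$ and $\mathcal E(0)$. Solutions in $\mathcal X_\tau$ conserve mass, have bounded $\nabla\bu$ and $\nabla\phi$, and satisfy $\rho,\bu,\bv\to0$ uniformly at infinity.
\item[(ii)] If $\rho$, $\nabla\bu$ and $\nabla\phi$ are bounded on $[0,T)\times\R^3$ with $T<\infty$, the solution extends beyond $T$.
\item[(iii)] Suppose the solution belongs to $\mathcal X_\tau$, and perturb $(\phi_0,\psi_0,\bu_0)$ within the admissible class by terms tending to zero in $H^3$. The perturbed solutions eventually exist on $[0,\tau]$ with uniformly bounded $\mathcal E$, and $(\phi,\psi,\bu)$ converges in $C([0,\tau];W^{1,\infty})$.
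\end{enumerate}
\end{proposition}

\begin{proof}
With a constant bilinear map $\mathcal B$, the system reads
\[
D_t\phi+\tfrac{\alpha-1}2\phi\divg\bu=0,\qquad
D_t\psi+\tfrac{\gamma-1}2\psi\divg\bu=0,
\]
\[
D_t\bu+\tfrac{\gamma-1}2\psi\nabla\psi=\alpha\phi^2\Delta\bu+\phi\,\mathcal B(\nabla\phi,\nabla\bu).
\]
Regard $\phi$ and $\psi$ as independent, and put $\mathcal K=1+\|\nabla(\phi,\psi,\bu)\|_\infty\le C(1+\mathcal E^{1/2})$. We claim that
\begin{equation}\label{eq:H3}
\mathcal E'+\sum_{j=1}^4\|\phi\nabla^j\bu\|_2^2\le C\mathcal K^2\mathcal E,
\end{equation}
where $C$ depends on $\|(\phi,\psi)\|_\infty$.

Differentiate the first two equations $j=2,3$ times and the third $j\le3$ times. Moser's inequalities bound the first-order commutators. The leading terms coupling $\psi$ and $\bu$ cancel, and $\phi\nabla^j\divg\bu$ is absorbed by the dissipation. For $j\le1$ the pressure term is bounded using $\|\nabla(\psi^2)\|_2$, whose time derivative is at most $C\mathcal K\mathcal E^{1/2}$.

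Besides the dissipation, the viscous terms give two kinds of integrals. In the first, $\nabla^j\bu$ multiplies a product $\nabla\phi\,\nabla\phi\,\nabla\bu$ carrying $j-1$ further derivatives. Such an integral is at most $C\mathcal K^2\mathcal E$. The second kind is
\[
I_i=\int\phi\,\nabla^{i+1}\phi\,\nabla^{j-i+1}\bu\,\nabla^j\bu,\qquad0\le i\le j .
\]
Here $|I_0|\le C\mathcal K\mathcal E^{1/2}\|\phi\nabla^{j+1}\bu\|_2$. Moving one derivative off $\nabla^{i+1}\phi$ reduces $I_i$ to $I_{i-1}$, up to terms obeying one of these two bounds. This proves \eqref{eq:H3}. The same computation propagates higher derivatives.

The data $(\chi_R\phi_0+R^{-1},\chi_R\psi_0,\chi_R\bu_0)$ have uniformly bounded $\mathcal E$, by Hardy's inequality. For them the system is hyperbolic--parabolic with nondegenerate diffusion, and it has a smooth local solution \cite{VH}. By \eqref{eq:H3} and the transport equations, these solutions exist on a common interval. Compactness gives a solution with the required Sobolev bounds. Integration along characteristics shows that $\phi$ and $\psi$ come from one positive density with conserved mass. Sobolev embedding gives the bounds and the decay in (i).

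Smoothness follows by induction. If $\bu,h\in C^{n,\sigma}_{\rm loc}$ in space, the equation for $v$ in \eqref{eq:v} gives $\bv\in C^{n,\sigma}_{\rm loc}$. Hence $h\in C^{n+1,\sigma}_{\rm loc}$, and Schauder estimates for \eqref{eq:cart} improve $\bu$.

For two solutions, the $L^2$ estimate of the difference $\mathsf d$ of $(\phi,\psi,\bu)$ is
\[
\frac{\dd}{\dd t}\|\mathsf d\|_2^2\le C(\mathcal E_1,\mathcal E_2)\bigl(1+\|\phi_2\nabla^2\bu_2\|_\infty\bigr)\|\mathsf d\|_2^2 .
\]
To obtain it, integrate the term containing $\nabla\mathsf d_\phi$ by parts, bound $\int|\phi_1\mathsf d_\phi\nabla^2\bu_2\,\mathsf d_{\bu}|$ by $\|\mathsf d_\phi\|_2\|\nabla^2\bu_2\|_3\|\phi_1\mathsf d_{\bu}\|_6$, and absorb $\|\phi_1\nabla\mathsf d_{\bu}\|_2$. Since $\phi_2\nabla^2\bu_2\in L^2_tH^2$, uniqueness follows. Interpolating this estimate with \eqref{eq:H3} gives (iii) by a continuity argument on $\mathcal K$. Finally, $|\nabla\psi|\le C\rho^{(\gamma-\alpha)/2}|\nabla\phi|$, so (ii) follows from \eqref{eq:H3} and (i).
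\end{proof}

We quote the following interior estimates \cite{LSU,Kr}. Here $Q'\subset Q$ are cylinders, with $Q'$ at positive distance from the parabolic boundary of $Q$. The scalar coefficient $A$ lies between two positive constants.

\begin{theorem}[Interior parabolic estimates]\label{thm:par}
\leavevmode
\begin{enumerate}
\item[(a)] If $g_t=\divg(A\nabla g+\mathbf f)$ in $Q$ with $g$ and $\mathbf f$ bounded, then $g$ has a bounded H\"older norm on $Q'$. If $A$ also has a given modulus of continuity, then $\nabla g$ is bounded in $L^p(Q')$ for each $p<\infty$.
\item[(b)] Let $g_t-A\Delta g=B\nabla g+f$, where $g$ may be vector valued, $B$ is bounded, and $A$ has a given modulus of continuity in $x$, uniformly in $t$. Then, for $1<p<\infty$,
\[
\|g\|_{W^{2,1}_p(Q')}\le C\bigl(\|g\|_{L^p(Q)}+\|f\|_{L^p(Q)}\bigr).
\]
If $A,B,f$ are H\"older continuous, the corresponding Schauder estimate holds. Both estimates extend to the initial time if a local $C^3$ norm of the initial value is added on the right.
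\end{enumerate}
\end{theorem}

\section{Velocity barriers and the density upper bound}\label{sec:upper}

The aim of this section is to bound the density in the range \eqref{eq:range}. Since $h_r=v-u$, a peak of the density can fall off quickly only if $u_+$ or $v_-$ is large. We estimate these two quantities in terms of the height of the peak.

In this section and the next, $T<\infty$ and the solution belongs to $\mathcal X_\tau$ for every $\tau<T$. Constants may depend on $T$, the exponents and the data, but not on $\tau$.

\begin{lemma}[The two energies]\label{lem:energy}
Put
\[
\mathcal D(t)=\int_0^\infty\Bigl[\rho^\alpha(r^2u_r^2+2u^2)+r^2\bigl|\partial_r\rho^{\frac{\alpha+\gamma-1}2}\bigr|^2\Bigr]\dd r .
\]
Then
\begin{equation}\label{eq:energy}
\int_0^T\mathcal D\dd t\le C,\qquad r\rho^{2\alpha-1}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The ordinary and BD identities are
\begin{align*}
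\frac{\dd}{\dd t}\int_{\R^3}\Bigl(\frac{\rho u^2}2+\frac{\rho^\gamma}{\gamma-1}\Bigr)&=-\int_{\R^3}\rho^\alpha\bigl(|\nabla\bu|^2+(\alpha-1)(\divg\bu)^2\bigr),\\
\frac{\dd}{\dd t}\int_{\R^3}\Bigl(\frac{\rho v^2}2+\frac{\rho^\gamma}{\gamma-1}\Bigr)&=-\alpha\gamma\int_{\R^3}\rho^{\alpha+\gamma-3}\rho_r^2 .
\end{align*}
On $[0,\tau]$ the energy densities and fluxes are bounded by a multiple of $\rho$, which justifies the integration over $\R^3$. The first bound follows. For $g=\rho^{\alpha-1/2}$ we have $|g_r|\le C\sqrt\rho\,|v-u|$, so $g(r)^2\le r^{-1}\int_r^\infty g_s^2s^2\dd s\le C/r$.
\end{proof}

Fix $\tau<T$ and let $M=\max\{1,\sup_{t\le\tau}\|\rho(t)\|_\infty\}$. By \eqref{eq:energy}, there is $F_\infty>0$, independent of $\tau$, such that on $[0,\tau]$
\begin{equation}\label{eq:F}
F\le F_\infty\quad(r\ge1),\qquad rF\le B:=C(1+M^{\gamma-3\alpha+1})\quad(r\le1).
\end{equation}

\begin{lemma}[One-sided velocity bounds]\label{lem:barrier}
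Let $k=2(\alpha-1)/\alpha$. There is $G_*\le CB$ such that, on $[0,\tau]$,
\[
u,v\le G_*,\qquad u\ge-G_*\bigl(1+(G_*/r)^k\bigr),\qquad v\ge-CM^{\gamma-\alpha}G_* .
\]
Moreover, $\int_0^\tau|u|\dd t\le CG_*$ along every particle path.
\end{lemma}

\begin{proof}
Set
\[
G(t)=\Bigl(1+\|u_0\|_\infty+\|v_0\|_\infty+\frac B{\alpha-1}\Bigr)e^{\Lambda t},\qquad
\varkappa=\frac Gr,\qquad\omega=G(1+\varkappa^k).
\]
Then $F\le F_\infty+(\alpha-1)\varkappa$. We show that $v<G$ and $-\omega<u<G$ if $\Lambda$ is large in terms of $\alpha$ and $F_\infty$. A first contact must occur at a finite positive radius. It cannot be $v=G$, because there $D_tv=F(u-v)\le0$.

\step{Contact $u=-\omega$.}
Since $0<k<2$, we have $\mathcal Lu\ge-\mathcal L\omega\ge0$. The choice of $k$ gives $\alpha u_r+2(\alpha-1)U=-2(\alpha-1)\varkappa$. Also $w\le2\omega$ and $D_t\omega\ge\omega(\Lambda+k\varkappa^{1+k})$. Hence \eqref{eq:u} yields
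\[
D_t(u+\omega)\ge\omega\bigl(\Lambda+k\varkappa^{1+k}-6(\alpha-1)\varkappa-2F_\infty\bigr)>0
\]
for large $\Lambda$. This is impossible at a first contact.

\step{Contact $u=G$.}
Here \eqref{eq:u} gives
\[
\Lambda G\le D_tu\le(G-v)\bigl(F_\infty-(\alpha-1)\varkappa\bigr).
\]
Thus $r\ge cG(t)$ with $c=(\alpha-1)/F_\infty$. If $\Lambda\ge2/c$, the same particle had radius at least $cG(t)-G(t)/\Lambda\ge cG(t)/2$ at all earlier times. Along its path, therefore, $u\ge-C_1G(t)$ with $C_1=1+(2/c)^k$. By \eqref{eq:v}, also $v\ge-C_1G(t)$. We obtain $\Lambda\le(1+C_1)F_\infty$, which fails for large $\Lambda$.

\step{Path length.}
Take $G_*=G(T)$. Inward speeds are at most $2G_*$ on $r\ge G_*$, so $r(0)-r(\tau)\le G_*+2G_*T$ on each path. Hence
\[
\int_0^\tau|u|\dd t=2\int_0^\tau u_+\dd t+r(0)-r(\tau)\le CG_* .
\]
The lower bound for $v$ follows from $D_tv_-\le Fu_-$.
\end{proof}

For large $\gamma$ this lower bound on $v$ is too weak. The dissipation gives a better one.

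\begin{lemma}[The minimum of the effective velocity]\label{lem:vminus}
If $\gamma\ge2\alpha$, then for $t\le\tau$ and $m>0$,
\[
v_-(t,m)\le C\Bigl(1+M^{\frac{\gamma-2\alpha}2}(M/m)^{1/6}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $m$ and let $A(t)=\max\{1,\sup_{m'\ge m}v_-(t,m')\}$. This function is Lipschitz on $[0,\tau]$. At almost every time with $A'>0$, there is a radius $r\ge(m/M)^{1/3}$ at which the supremum is attained and $A'=F(-u-A)$. In particular, $u(r)<-A$.

Let $r_1>r$ be the first radius at which $u=-A$. On $(r,r_1)$ we have $h_r=v-u>0$, so the density increases. Consequently
\[
\rho(r)^\alpha\bigl(u(r)^2-A^2\bigr)\le2\int_r^{r_1}\rho^\alpha|uu_s|\dd s\le\frac{\mathcal D(t)}r .
\]
Since $2A(-u-A)\le u^2-A^2$, we obtain
\[
(A^2)'\le\frac{\gamma\rho^{\gamma-2\alpha}}{\alpha r}\,\mathcal D\le CM^{\gamma-2\alpha}(M/m)^{1/3}\mathcal D .
\]
Integrate in time and use \eqref{eq:energy}.
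\end{proof}

\begin{proposition}[Upper density bound]\label{prop:upper}
Under \eqref{eq:range}, the density is bounded on $[0,T)\times\R^3$.
\end{proposition}

\begin{proof}
Suppose that $M\to\infty$ as $\tau\uparrow T$. Label the particles by $\sigma=M^{2\alpha-1}(m/M)^{1/3}$. From $\partial_m\rho^\alpha=(v-u)/r^2$ and $r\ge(m/M)^{1/3}$ we get
\[
\partial_\sigma(\rho/M)^\alpha\ge-3M^{2-3\alpha}(v_-+u_+)\ge-\epsilon_M(1+\sigma^{-1/2}).
\]
If $\gamma\ge2\alpha$, Lemmas~\ref{lem:barrier} and~\ref{lem:vminus} allow $\epsilon_M=C(M^{2-3\alpha}+M^{(\gamma-6\alpha+3)/2})$. If $\gamma<2\alpha$, then $B\le C$, and Lemma~\ref{lem:barrier} allows $\epsilon_M=CM^{2-2\alpha}$.

Take a time and a label $\sigma_0$ at which $\rho=M$. At this time $\rho\ge M/2$ on $[\sigma_0,\sigma_0+\delta]$, provided that $\epsilon_M(\delta+2\sqrt\delta)\le\frac12$. These labels exist, because $\rho\to0$ at infinity. By \eqref{eq:energy}, this layer lies in $r\le CM^{1-2\alpha}$, so $\sigma\le C$ on it. If $\gamma<6\alpha-3$, then $\epsilon_M\to0$ and $\delta$ may be taken arbitrarily large, a contradiction.

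Let $\gamma=6\alpha-3$. We can still take a fixed $\delta>0$. The layer then has mass at least $\delta^3M^{1-\gamma}$, so it carries internal energy $\int\rho^{\gamma-1}\dd m\ge c>0$ in a ball whose radius tends to zero. We show that this is impossible. For $E_R=\int\chi_R\rho^\gamma r^2\dd r$, the continuity equation gives
\[
|E_R'|\le C\int_0^\infty\rho^\gamma(r|u_r|+|u|)r\dd r
\le C\mathcal D+C\int_0^\infty(r\rho^{2\alpha-1})^2\rho^{\alpha+\gamma-1}\dd r\le C\mathcal D,
\]
uniformly in $R$. The last step uses \eqref{eq:energy} and Hardy's inequality. Thus, for each $t_0<T$,
\[
\limsup_{R\to0}\ \sup_{t<T}E_R(t)\le C\int_{t_0}^T\mathcal D\dd t .
\]
The right-hand side tends to zero as $t_0\uparrow T$, which gives the contradiction.
\end{proof}

\section{Positivity and regularity under a density bound}\label{sec:reg}

We now allow any $\gamma\ge\alpha$ and assume that $\rho\le M$ on $[0,T)$. Our goal is to verify the criterion in Proposition~\ref{prop:local}(ii). Put $\bar F=F(M)$. By Lemma~\ref{lem:barrier},
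\begin{equation}\label{eq:amp}
|v|+u_+\le C,\qquad |u|\le C\quad(r\ge1),\qquad \int_0^T|u|\dd t\le C\ \text{ along paths}.
\end{equation}
We treat the far field first and then work inward.

\begin{lemma}[Exterior estimates]\label{lem:exterior}
There is $R_0$ such that $|\nabla\bu|+|\nabla\phi|\le C$ for $T/2\le t<T$ and $r\ge R_0$. Moreover, $\rho$ has a positive lower bound on $[0,T)\times\{R_0\le r\le R\}$ for every $R$.
\end{lemma}

\begin{proof}
Admissibility and radial symmetry imply $u_0',\phi_0',\phi_0''\to0$ at infinity. Hence $v_0'\to0$ and $h_0'=o(\sqrt{h_0})$. For a large radius $r_0$, put
\[
\ell=\sqrt{h_0(r_0)}\le1,\qquad u_*=u_0(r_0),\qquad y=r-r_0-tu_*,\qquad\zeta=\sqrt{y^2+\ell^2}.
\]
Let $\epsilon(t)=\epsilon_1e^{\Lambda(t-T)}$. We claim that
\begin{equation}\label{eq:cone}
|u-u_*|,\ |v-u_*|<\epsilon(t)\zeta\qquad(t<T,\ |y|\le L).
\end{equation}
The constants are chosen in the order $\epsilon_1\le1$, $\Lambda$, $L\ge2$, and then $r_0$ is taken large. By \eqref{eq:amp}, we can choose $L$ so that \eqref{eq:cone} holds at $|y|=L$. At $t=0$ both differences are $o(1)\zeta$ as $r_0\to\infty$.

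\step{The density up to the first contact.}
While \eqref{eq:cone} holds, particles satisfy $|\dot y|\le\epsilon_1\zeta$. If $\epsilon_1T\le\frac14$, those starting at $y=\pm\ell$ stay in $\ell/2\le\pm y\le2\ell$. The mass between them is conserved, and initially $\rho_0=(1+o(1))\rho_0(r_0)$ there. So at each time some point with $|y|\le2\ell$ has $\frac13\le\rho/\rho_0(r_0)\le3$. Integrating $|h_r|\le2\epsilon_1\zeta$ from that point gives, for $\epsilon_1$ small in terms of $\alpha$,
\begin{equation}\label{eq:hcone}
h\le C_\alpha\zeta^2\quad(|y|\le L),\qquad h\ge c_\alpha\ell^2\quad(|y|\le\ell).
\end{equation}

\step{No contact occurs.}
Suppose $u-u_*=\pm\epsilon\zeta$ at a first contact. Then $|u_r|\le\epsilon$, $\pm u_{rr}\le\epsilon/\zeta$ and $|w|\le2\epsilon\zeta$. By \eqref{eq:u} and \eqref{eq:hcone},
\[
\Lambda\epsilon\zeta\le\pm(\partial_t+u_*\partial_r)u\le(C_\alpha'+2\bar F)\epsilon\zeta+\frac{C(L)}{r_0}\zeta .
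\]
A contact for $v$ gives $\Lambda\le1+2\bar F$. Both are impossible if $\Lambda=C'_\alpha+2\bar F+2$ and $r_0$ is large. This proves \eqref{eq:cone} and \eqref{eq:hcone}.

\step{Derivatives.}
In the variable $\hat y=y/\ell\in(-1,1)$, the bounded function $\hat u=(u-u_*)/\ell$ satisfies
\[
\hat u_t=\frac\nu{\ell^2}\hat u_{\hat y\hat y}
+\frac{2\nu/r+\alpha w-(u-u_*)}\ell\,\hat u_{\hat y}
+\frac{w(2(\alpha-1)U-F)-2\nu u/r^2}\ell .
\]
The leading coefficient is bounded above and below and is Lipschitz in $\hat y$. The other two fractions are bounded. All these bounds are uniform in $r_0$. Theorem~\ref{thm:par}(b) with $p>3$ bounds $u_r=\hat u_{\hat y}$ at $y=0$ for $t\ge T/2$. At $y=0$ we also have $|h_r|\le C\sqrt h$ and $h\ge c_\alpha h_0(r_0)$. The lines $r=r_0+tu_0(r_0)$ cover an exterior region, and the lemma follows.
\end{proof}

\begin{lemma}[Positive transverse strain rates]\label{lem:U}
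We have $U,V\le C$.
\end{lemma}

\begin{proof}
Let $\Lambda=1+\bar F/(\alpha-1)$ and $m_1=m(0,1)$. Choose $A$ so that $Am_1^{1/3}>\sup\max\{u,v\}$, and so that $u_0,v_0,\Lambda r\le A\,m(0,r)^{1/3}$ for $r\le1$. For $\epsilon>0$, compare $u$ and $v$ with $\omega=Ae^{\Lambda t}(m+\epsilon)^{1/3}$.

A first contact has $0<m<m_1$. It is not a contact for $v$, since then $D_tv\le0$. At a contact for $u$ we have $w\le0$. Integrating $\dot r\le\omega$ along the path gives $r\le\omega/\Lambda$, that is, $U\ge\Lambda$. With $e=\rho r^3/(3(m+\epsilon))$, direct differentiation gives
\[
\omega_r=\frac{e\omega}r,\qquad \nu\mathcal L\omega=-\frac{2\nu(1-e)^2\omega}{r^2}+\frac{ew\omega}r .
\]
Hence $D_tu\le w\bigl[((\alpha+1)e+2(\alpha-1))U-F\bigr]\le0<D_t\omega$, a contradiction. Let $\epsilon\to0$ and use $m\le Mr^3$.
\end{proof}

\begin{lemma}[Positivity on fixed balls]\label{lem:positive}
For every $R$, the density has a positive lower bound on $[0,T)\times B_R$.
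\end{lemma}

\begin{proof}
By \eqref{eq:amp}, every path meeting $B_{R_0}$ stays in a fixed larger ball $B_{R_1}$. On such a path $r(t)^3\ge m/M\ge c\,r(0)^3$. Since $\int_0^tU=\log(r(t)/r(0))$, Lemma~\ref{lem:U} gives $\int_0^T|U|\dd t\le C$. This extends to the center by continuity.

Put $z=1/\rho$, $\Phi=\int_{1/M}^zF(1/s)\dd s\in[0,\bar Fz]$, and $Y=zv_r-\Phi$. From \eqref{eq:v},
\[
D_tY=(2U-F)(Y+\Phi)-2UFz-zF_rw\le(2U-F)Y+C(1+|U|)z,
\]
because $F_rw\ge0$ when $\gamma\ge\alpha$. The integrating factor is bounded by Lemma~\ref{lem:U}. Thus
\[
zv_r(t,r)\le C\Bigl(1+\sup_{[0,t]\times B_{R_1}}z\Bigr)\qquad(r\le R_0).
\]

Compare $z$ with $Ae^{\Lambda t}$ on $B_{R_1}$. Here $A\ge1$ exceeds the initial values of $z$ and its values on $R_0\le r\le R_1$, which are bounded by Lemma~\ref{lem:exterior}. A first contact is a spatial minimum of $\rho$ in $B_{R_0}$. There \eqref{eq:cart} gives $z_t\le z(v_r+2V)\le Cz$, with $C$ independent of $\Lambda$. Taking $\Lambda>C$ excludes the contact. Larger balls are covered by Lemma~\ref{lem:exterior}.
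\end{proof}

\begin{proposition}[Continuation under a density bound]\label{prop:cont}
If $\gamma\ge\alpha>1$ and the density is bounded on $[0,T)\times\R^3$, the solution extends beyond $T$.
\end{proposition}

\begin{proof}
We work on fixed balls and away from $t=0$, with bounds uniform up to $T$. By Lemma~\ref{lem:positive} and \eqref{eq:amp}, the density equation in \eqref{eq:cart} is uniformly parabolic with bounded $\rho\bv$. Theorem~\ref{thm:par}(a) makes $\nu$ H\"older continuous and then bounds $\nabla\rho$ in every $L^p$, $p<\infty$. So $\bu=\bv-\nabla h$ lies in every such $L^p$.

The right-hand side of the velocity equation is at most $C(1+|\bu|)(1+|\nabla\bu|)$, and $\nabla\bu\in L^2$ by \eqref{eq:energy}. If $\nabla\bu\in L^p$, then Theorem~\ref{thm:par}(b) and parabolic Sobolev embedding give $\nabla\bu\in L^{\tilde p}$ on a smaller cylinder whenever $1/\tilde p>1/p-1/5$. Three steps give local bounds for $\nabla\bu$ and $\bu$, and hence for $\nabla\phi$. Together with Lemma~\ref{lem:exterior}, this verifies Proposition~\ref{prop:local}(ii).
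\end{proof}

\section{A self-similar viscous profile}\label{sec:profile}

In this section we construct the solution in Theorem~\ref{thm:implosion}(i). The density of each trial profile first increases and then decreases. At one end of the shooting interval it increases again, and at the other end it falls too fast. The desired profile lies between these behaviors.

With $a,b$ as in \eqref{eq:ab}, put $\beta=1-2b=a(\alpha-1)$ and $\varepsilon=a+\beta=a\alpha$. For a central density $\rho_c>0$, let $f=F(\rho_c)$ and
\[
\xi=\frac r{(1-t)^b},\qquad \theta=\log\frac{\xi}{(\alpha\rho_c^{\alpha-1})^{1/2}} .
\]
We look for a solution of the form
\[
\rho=\frac{\rho_c\,e^{a\ell(\theta)}}{(1-t)^a},\qquad
u=-\frac{ar}{1-t}\,y(\theta),\qquad v=-\frac{ar}{1-t}\,z(\theta).
\]
Write $W=b-ay$, $N=e^{\beta\ell-2\theta}$, $K=fe^\ell N$, $H=y-z$ and $L=H/N$. Then \eqref{eq:v} and $v-u=h_r$ become
\begin{equation}\label{eq:ode}
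\ell'=L,\qquad y'=1-3y+WL,\qquad Wz'=KL-(1-ay)z,
\end{equation}
which we consider where $W>0$. With $g(y)=W(1-3y)+(1-ay)y$, it follows that
\begin{gather}
N'=(\beta L-2)N,\qquad K'=((1+\beta)L-2)K,\qquad
\bigl(\log(e^{a\ell+3\theta}W)\bigr)'=\frac{3b-a}W,\label{eq:NK}\\
WH'=g(y)+(W^2-K)L-(1-ay)H,\label{eq:H}\\
WL'=\frac{g(y)+(W^2-K)L}N-L(\beta+ay+\beta WL).\label{eq:L}
\end{gather}
We also have the momentum identity
\begin{equation}\label{eq:Pi}
\Pi:=e^{a\ell+2\theta}\Bigl(\frac K{1+\varepsilon}-Wz\Bigr),\qquad
\Pi'=e^{a\ell+2\theta}z(\varepsilon-2ay).
\end{equation}

We regard $a,\beta,f\ge0$ as independent small parameters, with $b=(1-\beta)/2$. Until the end of Lemma~\ref{lem:B}, all constants are absolute. Fix $\eta=10^{-3}$ and assume $\varepsilon\le\eta$. Since $g=b-(3b+a-1)y+2ay^2$,
\begin{equation}\label{eq:small}
\varepsilon y\le\eta\quad\Longrightarrow\quad W\ge0.49,\quad \frac{\dd g}{\dd y}<0,\quad\text{and}\quad g\le-\frac y4\ \text{ if }y\ge3 .
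\end{equation}

In the variable $e^{2\theta}$, system \eqref{eq:ode} has a regular singular point at
\[
\ell=0,\qquad y=\frac13,\qquad z=\frac f{3(f+1)-a}<y .
\]
Its linearization in $(\ell,y,z)$ is triangular with nonpositive eigenvalues. There is therefore a unique solution analytic in $e^{2\theta}$ with these values at $\theta=-\infty$, and it depends continuously on the parameters. The resulting fields are smooth at the origin, and $\Pi(-\infty)=f/(1+\varepsilon)$.

Initially $L>0$. Let $\theta_1$ be the first zero of $L$, or the end of the maximal interval if there is none. Put $Y(f)=\sup_{\theta<\theta_1}y$. For $\theta<\theta_1$ we have $y\ge\frac13$ and $0\le z<y$.

\begin{lemma}[The compression phase]\label{lem:first}
There are $f_0,\varepsilon_0\in(0,\eta)$ with the following property. If $0<f\le f_0$, $0\le\varepsilon\le\varepsilon_0$, and $\varepsilon y\le\eta$ on $(-\infty,\theta_1)$, then $\theta_1$ is a simple zero of $L$, $\theta_1>0$, and
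\[
y(\theta_1)\ge\max\{3,Y/50\},\qquad N(\theta_1)\le1/500 .
\]
\end{lemma}

\begin{proof}
Let $e^{-2\theta_0}=\eta$. For $f=\varepsilon=0$ we have $z=0$, and $y$ solves a linear equation. By continuity, for small $f$ and $\varepsilon$ we have $\theta_0<\theta_1$ and
\[
z(\theta_0)\le\tfrac1{12},\qquad N(\theta_0)\le2\eta,\qquad K(\theta_0)\le Cf .
\]
On $[\theta_0,\theta_1)$ we have $N'=\beta H-2N\le\eta-2N$, so $N\le1/500$. Also $L\le e^{2\theta}y$ there, so the solution cannot break down at a finite $\theta$ while $L>0$.

Let $\theta_*$ be the first point after $\theta_0$ with $z=y/2$. On $[\theta_0,\theta_*)$ we have $L\ge250y\ge80$. Hence
\begin{equation}\label{eq:layer}
0.4L\le y'\le0.5L,\qquad0.9L\le\frac{K'}K\le1.1L,\qquad(2K-0.01)L\le z'\le3K' .
\end{equation}
If $\theta_*=\infty$, then $K\to\infty$ and eventually $z'\ge2y'$, which is incompatible with $z<y/2$. So $\theta_*$ is finite. Denote values at $\theta_*$ by a star.

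The last bound in \eqref{eq:layer} gives $y_*/2\le\frac1{12}+3K_*$, so $K_*\ge y_*/12\ge1/36$. The first two bounds then give $y_*\ge c\log(1/(Cf))$. By decreasing $f_0$, we can thus make $y_*$ exceed any given absolute constant.

On $[\theta_*,\theta_*+1]$, as long as $L>0$, we have $y\ge e^{-3}y_*$ and $K\ge e^{-2}K_*$. By \eqref{eq:H} and \eqref{eq:small},
\[
H'\le-cy_*(1+L)\le-cy_*(1+H),\qquad H(\theta_*)=y_*/2 .
\]
So $H$ reaches zero, with negative derivative, within distance $\log(1+y_*)/(cy_*)<1$. The same inequality gives $\int_{\theta_*}^{\theta_1}L\le C$. Therefore $Y\le y_*+C\le2y_*$, while $y(\theta_1)\ge e^{-3}y_*$.
\end{proof}

For an orbit as in Lemma~\ref{lem:first}, let $(\theta_1,\theta_2)$ be the maximal interval on which $\lambda:=-L>0$. On it, $z>y$ and $y\le y(\theta_1)$, so \eqref{eq:small} applies. Moreover, $N$ and $K$ decay at least like $e^{-2\theta}$.

We say that the orbit \emph{returns} if $\theta_2$ is a zero of $L$. Such a zero is simple. Otherwise \eqref{eq:H} gives $g=0$ there, so $y>\frac13$ and $y'<0$. Then $WH''=g_y\,y'>0$, which contradicts $H<0$ to the left of $\theta_2$.

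We say that the orbit \emph{escapes} if, at some point of $(\theta_1,\theta_2)$,
\begin{equation}\label{eq:escape}
W\lambda>6(1+y_-),\qquad K<W^2/4 .
\end{equation}
These inequalities persist. Indeed, under them $y'<0$, so $W$ increases while $K$ decreases. Also $g\le3W(1+y_-)\le W^2\lambda/2$, so \eqref{eq:L} gives
\[
(W\lambda)'\ge W\lambda'\ge\lambda\Bigl(\frac{W^2}{4N}-2\eta\Bigr)\ge6W\lambda\ge6(y_-)' .
\]
Thus returning and escaping exclude each other, and both are open conditions on the parameters.

\begin{lemma}[A returning orbit]\label{lem:A}
If $\varepsilon_0$ is small enough, then $\varepsilon Y(f_0)<\eta$ and the orbit with $f=f_0$ returns.
\end{lemma}

\begin{proof}
By openness it suffices to treat $\varepsilon=0$, where Lemma~\ref{lem:first} applies. Then $W=\frac12$, and \eqref{eq:Pi} gives $K=z/2+fN$. On $(\theta_1,\theta_2)$,
\[
z'=-2K\lambda-2z,\qquad
N\lambda'=y-1-(2K-\tfrac12)\lambda\le z-1-(z-\tfrac12)\lambda .
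\]
Hence $\lambda\le1$, and the solution continues, as long as $z\ge\frac12$. If there is no return, $z$ decreases through $[\frac12,\frac34]$. There $|z'|\le3$, so the passage has length at least $\frac1{12}$. During it, $\lambda'\le-1/(4N)\le-125$. This contradicts $0<\lambda\le1$.
\end{proof}

Now let $a$ and $\beta$ come from exponents $\alpha>1$ and $\gamma\ge C_*\alpha^5$, with $C_*$ so large that $\varepsilon\le\varepsilon_0$. For $f=0$ we have $z=0$, and the first bound in \eqref{eq:layer} shows that $y$ grows past $\eta/\varepsilon$. The set of $f$ with $\varepsilon Y(f)>\eta$ is open, so it contains all small $f$. Let $f_1$ be its supremum in $[0,f_0]$. By Lemma~\ref{lem:first}, $Y$ is continuous wherever $\varepsilon Y\le\eta$. Consequently
\[
0<f_1<f_0,\qquad\varepsilon Y\le\eta\ \text{ on }[f_1,f_0],\qquad\varepsilon Y(f_1)=\eta .
\]

The next lemma contains the Rayleigh mechanism: behind a strong front, an incompressible inflow would require negative pressure.

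\begin{lemma}[An escaping orbit]\label{lem:B}
If $C_*$ is large enough, the orbit with $f=f_1$ escapes.
\end{lemma}

\begin{proof}
Put $p=ay(\theta_1)$, so that $\eta/(50\alpha)\le p\le\eta/\alpha$. Define
\[
\sigma=\theta-\theta_1,\qquad I=a\int_{\theta_1}^\theta\lambda,\qquad
S=\log\frac{100}p,\qquad\delta=\frac p4e^{-3(S+1)},\qquad\Theta=\frac\delta a .
\]
Then $c\alpha^{-4}\le\delta\le p^4$ and $\Theta\ge cC_*\alpha$. We may therefore assume $\varepsilon\le\delta$ and $\Theta\ge2$.

Before $\theta_1$ we have $\Pi'\le\eta e^{a\ell+2\theta}$, and $\ell$ increases. Hence $\Pi\le e^{a\ell+2\theta}$ at $\theta_1$. It follows that $K(\theta_1)\le1/a$, and that $\hat\Pi=a\,e^{-a\ell(\theta_1)-2\theta_1}\Pi$ satisfies $\hat\Pi\le a$ at $\sigma=0$.

As long as $\sigma\le S+1$ and $I\le\delta$, the equation $(ay)'=a-3ay-WI'$ gives $|ay-pe^{-3\sigma}|\le2\delta$. Thus
\begin{equation}\label{eq:incomp}
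2\delta\le\tfrac12pe^{-3\sigma}\le ay\le2pe^{-3\sigma}.
\end{equation}
In particular $y\ge3$, so $g<0$ and there is no return. The solution also continues, because $\ell$ and $y$ are bounded and $z$ solves a linear equation.

We claim that $I$ reaches $\delta$ by $\sigma=S+1$. Suppose not. Then \eqref{eq:Pi}, $z\ge y$ and \eqref{eq:incomp} give
\[
\hat\Pi'=e^{2\sigma-I}az(\varepsilon-2ay)\le-\tfrac18p^2e^{-4\sigma}.
\]
So $\hat\Pi\le-p^2/50$ on $[1,S+1]$. On the other hand, $K>0$ implies $\hat\Pi\ge-\frac12e^{2\sigma}az$. On $[S,S+1]$ we therefore have
\[
az\ge\frac{p^2e^{-2\sigma}}{25},\qquad ay\le\frac{p^2e^{-2\sigma}}{50},\qquad N\le\frac{e^{-2\sigma}}{500}.
\]
Hence $I'=a(z-y)/N\ge10p^2>\delta$ on an interval of length one. This contradiction proves the claim.

By the mean value theorem, there is a point with $\delta/2\le I\le\delta$ at which
\[
y>0,\qquad\lambda\ge\frac\Theta{2(S+1)},\qquad
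K\le K(\theta_1)e^{-I/a}\le\delta^{-1}\Theta e^{-\Theta/2}.
\]
Since $S+1\le C\alpha$, $\delta^{-1}\le C\alpha^4$ and $\Theta\ge cC_*\alpha$, a large $C_*$ gives $\lambda>13$ and $K<1/20$. This implies \eqref{eq:escape}.
\end{proof}

\begin{proposition}[The profile]\label{prop:profile}
Let $\alpha>1$, $\gamma\ge C_*\alpha^5$ and $q=1/b-1\in(1,2)$. There is a smooth self-similar solution with positive density. Its values $\bar u,\bar v,\bar h$ at $t=0$ satisfy $b+\bar u/\xi\ge0.49$ and $\bar u_\xi(0)=-a/3$, and for $\xi\ge1$,
\begin{equation}\label{eq:decay}
\bar h/\xi+|\bar u|+|\bar v|+\xi(|\bar u_\xi|+|\bar v_\xi|)+\xi^2|\bar u_{\xi\xi}|\le C\xi^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
Since $[f_1,f_0]$ is connected, some $f$ in it gives an orbit that neither returns nor escapes. Constants may now depend on this orbit. Wherever $K<W^2/4$ on $(\theta_1,\theta_2)$, we have
\begin{equation}\label{eq:lambda}
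0<\lambda\le6(1+y_-)/W\le C .
\end{equation}

Suppose $\theta_2<\infty$. If $\ell\to-\infty$ there, then $K\to0$, and \eqref{eq:lambda} gives a contradiction. So $\ell$ is bounded. Then $W$ is bounded by \eqref{eq:NK}, $z$ is bounded by its linear equation, and the orbit extends. Since it does not return, this is again a contradiction. Thus $\theta_2=\infty$, and \eqref{eq:lambda} holds for large $\theta$.

In particular $z-y=O(N)$. Since $(1-ay)/W\ge1$, equation \eqref{eq:ode} gives $y,z=O(e^{-\theta})$. The last identity in \eqref{eq:NK} then gives $\ell=-\theta/b+O(1)$, so $N\asymp e^{-\theta/b}$ and $K\asymp N^2$. Now
\[
z'=-\bigl(b^{-1}+O(e^{-\theta})\bigr)z+O(N^2),
\]
and therefore $y,z,z'=O(N)$.

We use the following fact twice. If $\mu$ is bounded and $N\mu'=(b+o(1))\mu+O(N)$, then $\mu=O(N)$. Indeed, $N$ decreases to zero, so once $|\mu|$ exceeds a large multiple of $N$ it grows without bound.

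By \eqref{eq:L}, this fact applies to $\mu=\lambda-1/b$. It gives $y'=1-3y-W\lambda=O(N)$ and $\lambda'=O(1)$. Next, write \eqref{eq:L} as $N\lambda'=\Psi(y,\lambda,K,N)$, where $\Psi$ is smooth and $\Psi_\lambda\to b$. Differentiation shows that the fact applies to $\mu=\lambda'$. Thus $y''=O(N)$. Since $\bar u=-a\xi y$, $\bar v=-a\xi z$ and $(\alpha-1)\bar h=\xi^2N$, we obtain \eqref{eq:decay}.
\end{proof}

The profile has infinite mass. It remains to produce the same singularity from admissible data.

\section{Perturbations of the profile}\label{sec:pert}

We show that, apart from finitely many modes, perturbations of the profile decay in a norm for which cutting off the tail is a small change. Put $s=-\log(1-t)$. In this section $u,v,h$ denote $e^{(b-1)s}u$, $e^{(b-1)s}v$, $e^{(2b-1)s}h$ as functions of $(s,\xi)$. We regard $F$ as a function of $h$. It is $C^2$ on $[0,\infty)$, being a multiple of $h^{1/\beta}$.

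Tildes denote differences from the profile. The unknown is $X=(\tilde u,\tilde v)$, with $\tilde w=\tilde v-\tilde u$ and $\tilde h=-\int_\xi^\infty\tilde w$. By \eqref{eq:v} and \eqref{eq:u},
\begin{equation}\label{eq:pert}
\mathcal P\tilde u=f_u,\qquad\mathcal T\tilde v=f_v,
\end{equation}
where
\begin{align*}
\mathcal T&=\partial_s+1-b+(b\xi+u)\partial_\xi,\\
\mathcal P&=\mathcal T-\alpha w\partial_\xi-(\alpha-1)(h\mathcal L+2w/\xi),\\
f_u&=(\alpha\tilde w-\tilde u)\bar u_\xi+(\alpha-1)(\tilde h\mathcal L\bar u+2\tilde w\bar u/\xi)-\bigl(F(h)w-F(\bar h)\bar w\bigr),\\
f_v&=-\tilde u\bar v_\xi-\bigl(F(h)w-F(\bar h)\bar w\bigr).
\end{align*}

Fix $1<j<q$ and put $\kappa=1-b-bj\in(0,\frac14)$. Let $\jx=(1+\xi^2)^{1/2}$ and $|X|=\max\{|\tilde u|,|\tilde v|\}$. The space $\mathcal Y$ consists of the continuous pairs on $[0,\infty)$ that vanish at $0$ and are $o(\xi^{-j})$ at infinity. Its norm is $\|X\|=\sup\jx^j|X|$. Note that $|\tilde h|\le C\|X\|\jx^{1-j}$.

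For $R\ge1$ and $\zeta=(\zeta_1,\zeta_2)\in C_c^\infty((0,\infty))^2$, consider the data
\begin{equation}\label{eq:data}
u_0=\chi_R\bar u+\zeta_1,\qquad
h_0=\chi_R\bar h+(1-\chi_R)r^{-4\alpha}-\int_r^\infty(\zeta_2-\zeta_1).
\end{equation}
They are admissible whenever $h_0>0$. We have $X(0)=X^R+\zeta$, where $X^R$ vanishes on $[0,R]$ and $\|X^R\|\le CR^{j-q}$.

On a compact interval of existence, the bounds for $\bu$ and $\nabla\bu$ give $h\le C\jx^{-4}$. The bound for $\nabla\phi$ gives $|w|\le C\jx^{-2}$, and \eqref{eq:v} then gives $|u|+|v|\le C\jx^{-2}$. Hence $X(s)$ is continuous in $\mathcal Y$. By Proposition~\ref{prop:local}(iii), it also depends continuously on $\zeta$ in any finite-dimensional space.

The linearization of \eqref{eq:pert} at $X=0$ generates a semigroup $S(s)$ on $\mathcal Y$. Indeed, the transport part is solved along characteristics. The parabolic part is solved on large balls, and the barriers in the next proof allow passage to the limit. The linearized right-hand side is a bounded operator on $\mathcal Y$. By Theorem~\ref{thm:par}(b), smooth data give classical solutions.

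\begin{lemma}[Weighted comparison]\label{lem:weighted}
There are $\epsilon_*,C_1>0$ such that
\begin{equation}\label{eq:weighted}
\jx^j|X(s_0+s,\xi)|\le\bigl(e^{-\kappa s}+e^{C_1s}\jx^{1-j}\bigr)\|X(s_0)\|\qquad(s\ge0).
\end{equation}
This holds for the linearized system, and for \eqref{eq:pert} as long as $\|X\|\le\epsilon_*$.
\end{lemma}

\begin{proof}
Choose $\epsilon_*$ so that $h\ge c>0$ on $[0,1]$. Then $h/\xi^2-w/\xi\ge-C\jx^{-1}$. For each fixed $n>0$ it follows that
\begin{equation}\label{eq:super}
\mathcal P\jx^{-n},\ \mathcal T\jx^{-n}\ \ge\ \bigl(1-b-bn-C\jx^{-1}\bigr)\jx^{-n}.
\end{equation}
By \eqref{eq:decay} and $F(h)\le Ch\le C\jx^{1-j}$, we also have $|f_u|+|f_v|\le C\|X\|\jx^{1-2j}$.

For $A>\|X(s_0)\|$, compare $\pm\tilde u$ and $\pm\tilde v$ with
\[
\omega=A\bigl(e^{-\kappa s}\jx^{-j}+e^{C_1s}\jx^{1-2j}\bigr).
\]
A first contact occurs at a finite positive $\xi$, and at that time $\|X\|\le2Ae^{C_1s}$. By \eqref{eq:super} and $j<2$,
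\[
\mathcal P\omega,\ \mathcal T\omega\ge(C_1-C)Ae^{C_1s}\jx^{1-2j}>|f_u|+|f_v|
\]
if $C_1$ is large. So there is no contact. The linear case is identical for smooth data and extends by density.
\end{proof}

\begin{lemma}[Finitely many unstable modes]\label{lem:split}
There are $0<\mu_1<\mu<\mu_2<\kappa$ and a finite-rank projection $P$ on $\mathcal Y$, commuting with $S(1)$, such that $S(1)$ is invertible on $P\mathcal Y$ and
\[
\|S(n)(1-P)\|\le Ce^{-\mu_2n},\qquad\|S(n)^{-1}P\|\le Ce^{\mu_1n}\qquad(n\in\mathbb N).
\]
\end{lemma}

\begin{proof}
We show that the image of the unit ball under $S(n)$ lies within $Ce^{-\kappa n}$ of a compact set, with $C$ independent of $n$. By \eqref{eq:weighted}, its weighted size is at most $2e^{-\kappa n}$ outside a bounded interval. On bounded intervals, the functions $\tilde u(s)$ are equicontinuous for each $s>0$ by Theorem~\ref{thm:par}(b), and the functions $\tilde h(s)$ are uniformly Lipschitz.

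The second linearized equation is
\[
\bigl(\partial_s+1-b+F(\bar h)+(b\xi+\bar u)\partial_\xi\bigr)\tilde v=(F(\bar h)-\bar v_\xi)\tilde u-F'(\bar h)\bar w\tilde h .
\]
Its Duhamel term is therefore locally equicontinuous. Along a characteristic, $(\log\xi)'=b+\bar u/\xi\ge0.49$. The function $(\bar u/\xi)_+$ vanishes near zero and decays like a power at infinity, so $\xi(n)\le Ce^{bn}\xi(0)$. Thus the transported initial value has norm at most $Ce^{bjn}e^{-(1-b)n}=Ce^{-\kappa n}$. This proves the assertion.

By Nussbaum's formula \cite{N}, the essential spectral radius of $S(1)$ is the limit of the $n$th roots of the measures of noncompactness of these images. It is therefore at most $e^{-\kappa}$. Outside any larger disk, the spectrum consists of finitely many eigenvalues of finite multiplicity. Choose a closed annulus $e^{-\mu_2}\le|\cdot|\le e^{-\mu_1}$ free of spectrum, and let $P$ be the Riesz projection for the part outside it.
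\end{proof}

Since $C_c^\infty((0,\infty))^2$ is dense in $\mathcal Y$, there is a linear map $\iota$ from $P\mathcal Y$ into this space with $P\iota=\mathrm{id}$. Let $\mathcal O$ be a closed ball about $0$ in $P\mathcal Y$ on which $\|\iota p\|\le\frac12$. Fix $\delta>0$ such that $2\delta(1+\|P\|)\le1$ and $\mathcal O$ has radius at least $2\delta\|P\|$. Then fix an integer $n_0$ so large that $\mathsf S=e^{\mu n_0}S(n_0)$ satisfies
\begin{equation}\label{eq:n0}
\|\mathsf S(1-P)\|\le\delta,\qquad\|\mathsf S^{-1}P\|\le\delta,\qquad3e^{(\mu-\kappa)n_0}\le\delta .
\end{equation}

For small $\epsilon>0$, choose $R_\epsilon\ge1/\epsilon$ with $\|X^{R_\epsilon}\|\le\delta\epsilon$. Use the data \eqref{eq:data} with $R=R_\epsilon$ and $\zeta=\epsilon\iota p$, $p\in\mathcal O$. They have $h_0>0$ when $\epsilon$ is small. Put
\[
\epsilon_n=\epsilon e^{-\mu nn_0},\qquad X_n=X(nn_0)/\epsilon_n .
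\]
In particular $\|X_0\|\le1$.

\begin{lemma}[One nonlinear step]\label{lem:stepn}
If $\epsilon$ is small enough, the following holds for all $n\ge0$ and $p\in\mathcal O$. If $\|X_0\|,\dots,\|X_n\|\le1$, then the solution exists up to $s=(n+1)n_0$, and
\[
\|X_{n+1}-\mathsf SX_n\|\le\delta .
\]
\end{lemma}

\begin{proof}
Constants may depend on $n_0$, but not on $n$, $p$ or $\epsilon$. Lemma~\ref{lem:weighted}, applied on each step, gives
\begin{equation}\label{eq:boot}
\|X(s)\|\le C\epsilon e^{-\mu s}<\epsilon_*
\end{equation}
for $s\le(n+1)n_0$, as long as the solution exists. This bounds the density, so existence follows from Proposition~\ref{prop:cont}.

\step{Local derivative bounds.}
Fix $R\ge1$. We claim that, for $\epsilon$ small in terms of $R$,
\begin{equation}\label{eq:locder}
|\tilde u_\xi|+|\tilde v_\xi|+|\mathcal L\tilde u|\le C_R\,\epsilon e^{-\mu s}\qquad(\xi\le R).
\end{equation}
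On $B_{3R}$, the coefficient $h$ is bounded below and Lipschitz in space, and the initial perturbation is the smooth pair $\epsilon\iota p$. In Cartesian form, as in \eqref{eq:cart}, the operator $\mathcal P$ has bounded coefficients there. Theorem~\ref{thm:par}(b), on unit time intervals, gives the bound for $\tilde u_\xi$ on $[0,2R]$.

Differentiating the second equation in \eqref{eq:pert} now gives, on $[0,2R]$,
\[
\bigl|\bigl(\partial_s+(b\xi+u)\partial_\xi+1+u_\xi+F(h)\bigr)\tilde v_\xi\bigr|\le C_R\,\epsilon e^{-\mu s}.
\]
For small $\epsilon$ we have $b\xi+u\ge\xi/4$ on $[0,2R]$, and $1+u_\xi\ge\frac12>\mu$ on a fixed interval $[0,\xi_0]$. A backward characteristic thus stays in $[0,2R]$ and spends a bounded time outside $[0,\xi_0]$. Integration along it proves the bound for $\tilde v_\xi$.

The transport equations then bound $\tilde v_s$ and $\tilde h_s$ in the same way. The Schauder estimate for $\tilde u$ completes \eqref{eq:locder}.

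\step{Comparison with the linear flow.}
Let $Z(s)=X(nn_0+s)-S(s)X(nn_0)$ for $0\le s\le n_0$. Apply \eqref{eq:weighted} to both terms. This gives $\|Z(s)\|\le C\epsilon_n$ and, for some $R_1$ depending only on $n_0$,
\begin{equation}\label{eq:far}
\jx^j|Z(n_0,\xi)|\le3e^{-\kappa n_0}\epsilon_n\le\delta\epsilon_{n+1}\qquad(\xi\ge R_1).
\end{equation}

By \eqref{eq:locder}, $Z$ solves the linearized system on $\xi\le R$ with an additional source of size at most $C_R\epsilon_n^2$, and $Z(0)=0$. Fix $1<j'<j$ and compare the components of $\pm Z$ with
\[
Ae^{C_2s}\jx^{-j'},\qquad A=CR^{j'-j}\epsilon_n+C_R'\epsilon_n^2 .
\]
The first term of $A$ excludes contacts at $\xi\ge R$. Up to a first contact, the linearized right-hand sides are at most $CAe^{C_2s}\jx^{-j'}$. The second term of $A$ gives the same bound for the additional source on $\xi\le R$. By \eqref{eq:super}, a large $C_2$, independent of $R$, excludes the remaining contacts. Hence
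\[
\jx^j|Z(n_0,\xi)|\le C\bigl(R^{j'-j}+C_R'\epsilon\bigr)\epsilon_n\qquad(\xi\le R_1).
\]
Choose $R$ large and then $\epsilon$ small, so that the right-hand side is at most $\delta\epsilon_{n+1}$. Together with \eqref{eq:far}, this proves the lemma.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Proposition~\ref{prop:local} gives the unique maximal solution, conservation of mass, and decay at infinity. If its lifespan is finite, the density is unbounded by Proposition~\ref{prop:cont}. In the range \eqref{eq:range}, this contradicts Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:implosion}]
Part (i) is Proposition~\ref{prop:profile}. For (ii), fix $\epsilon$ as in Lemma~\ref{lem:stepn}. Let $\mathcal O_n$ be the set of $p\in\mathcal O$ for which $X_0,\dots,X_n$ exist and have norm at most one. Then $\mathcal O_0=\mathcal O$. By induction, $\mathcal O_n$ is compact and $e_n=X_{n+1}-\mathsf SX_n$ is continuous on it, with $\|e_n\|\le\delta$.

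Extend $Pe_n$ to a continuous map $g_n:\mathcal O\to P\mathcal Y$ with $\|g_n\|\le\delta\|P\|$. By \eqref{eq:n0}, the map
\[
p\longmapsto-\epsilon^{-1}PX^{R_\epsilon}-\sum_{n\ge0}\mathsf S^{-n-1}g_n(p)
\]
is continuous and has norm at most $2\delta\|P\|$. Brouwer's theorem gives a fixed point $p\in\mathcal O$. For this $p$ we have $PX_0=-\sum_{n\ge0}\mathsf S^{-n-1}g_n(p)$.

Suppose $p\in\mathcal O_n$. Then $g_i(p)=Pe_i$ for $i\le n$, so
\[
PX_{n+1}=-\sum_{i>n}\mathsf S^{n-i}g_i(p),\qquad
(1-P)X_{n+1}=\mathsf S(1-P)X_n+(1-P)e_n .
\]
Therefore $\|X_{n+1}\|\le\delta\|P\|+\delta+\delta(1+\|P\|)\le1$, that is, $p\in\mathcal O_{n+1}$.

Thus $p$ lies in every $\mathcal O_n$. The corresponding solution exists for all $t<1$, and \eqref{eq:boot} holds for all $s$. The rescaled $u$ and $h$ converge uniformly to $\bar u$ and $\bar h$, which gives the asserted convergence. In particular $(1-t)^a\rho(t,0)\to\bar\rho(0)>0$, and the lifespan is exactly one.
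\end{proof}

\end{document}
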